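# Distance gaps from randomly rotated circles: a short proof of the Pach–Spencer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Spencer proved that there are $n$ points in the plane, at mutual distances at least $1$, for which the squares of the gaps between consecutive distances sum to $O(n^{-6/7})$. We give a short, self-contained proof. We put equally spaced points on concentric circles and rotate each circle at random. The only probabilistic tool is Chebyshev's inequality.

## 1. Introduction

Call a planar set *separated* if any two of its points are at distance at least $1$. For an $n$-point set $P$, let $d_1\le\dots\le d_m$ be its $m=\binom n2$ distances, and put
$$S(P)=\sum_{i=1}^{m-1}(d_{i+1}-d_i)^2 .$$
Erdős asked how small $S(P)$ can be when $P$ is separated.

**Theorem (Pach and Spencer [4]).** *There is an absolute constant $C$ such that for every $n\ge 2$ some separated set $P$ of $n$ points in the plane has $S(P)\le Cn^{-6/7}$.*

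**Previous work.** As observed in [4], an estimate of Erdős, Makai, Pach and Spencer [2] shows that the order $n^{-6/7}$ is best possible. The only proof of the theorem that I know of is the original one. It combines three point sets, one for each of three ranges of distances: a Poisson process in a rectangle, a Poisson process in a specially shaped region, and an explicit set on a circle. It establishes a continuous form of Janson's inequality [3] and applies it to a dyadic family of intervals. Two further large-deviation lemmas show that enough distances survive when points that are too close together are deleted.

**What is new.** The statement is theirs, and the contribution here is a simpler construction and proof.

- One construction and one estimate cover all ranges of distances.
- The set is always separated and has exactly $n$ points, so no deletion argument is needed.
- Chebyshev's inequality replaces the Poisson processes, Janson's inequality and all exponential tail bounds. A single integral replaces the dyadic decomposition.

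Two ingredients come from [4]. One is the scale $n^{4/7}$. The other is the *vernier*: two arithmetic progressions of angles with slightly different steps have a very fine set of differences. In [4, §5.3] this is used on one circle, for distances within $3$ of the diameter. We use it between many pairs of circles at once. The second moment argument for pairwise independent variables is standard; see [1].

Section 2 contains the whole proof. The appendix, which the proof does not use, verifies the known matching lower bound.

We write $A\ll B$ or $B\gg A$ if $A\le cB$ for an absolute constant $c$, and $A\asymp B$ if $A\ll B\ll A$.

## 2. Proof of the theorem

### Step 1. The construction

Put
$$N=\lceil n^{4/7}\rceil,\qquad R=2N,\qquad K=\Big\lfloor \frac{n}{8N}\Big\rfloor,\qquad \delta=\frac{2\pi}{R^2}=\frac{2\pi}{4N^2}.$$
By enlarging $C$, we may assume that $n$ is so large that $K\ge2$ and $R\ge 2\pi$. Note that $R\asymp n^{4/7}$, $K\asymp n^{3/7}$ and $4K\le R$.

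For the integers $r$ with $N<r\le R$, choose $x_r\in[0,1)$ independently and uniformly at random. On the circle of radius $r$ about the origin of $\mathbb C$, mark the points
$$
\begin{array}{lll}
r\,e^{i\delta(x_r+jN)}, & 0\le j<4N, & \text{if $r$ is odd},\\[3pt]
r\,e^{i\delta(x_r+k(N+1))}, & 0\le k<N, & \text{if $r$ is even}.
\end{array}
$$
An odd circle thus carries a regular $4N$-gon. An even circle carries $N$ points with a slightly larger angular step, all within a quarter of the circle.

At least $N^2\ge n$ points are marked. **Let $P$ consist of the $n$ outermost marked points**, with ties broken by the index $j$ or $k$. Since $2K\cdot4N\le n$, the set $P$ contains all marked points on the $2K$ outermost circles.

*Every distance in $P$ lies in $[1,2R-1]$.* Indeed, points on different circles are at least $1$ apart, and points on the same circle are at least $2N\sin\frac{\pi}{4N}\ge1$ apart. Two points on the circle of radius $R$ are at most $\sqrt2R\le 2R-1$ apart, because $R$ is even. Any other two points are at most $R+(R-1)$ apart.

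Let $G(t)=\min_i|t-d_i|$. The integral of $G$ over $[d_i,d_{i+1}]$ is $(d_{i+1}-d_i)^2/4$, so
$$S(P)\le4\int_1^{2R-1}G(t)\,dt. \tag{1}$$
It remains to bound $\mathbb E\,G(t)$. In Steps 2 and 3 we fix $t\in[1,2R-1]$ and write $h=2R-t\ge1$.

### Step 2. One pair of circles

Call a pair $(a,b)$ of integers in $(R-2K,R]$ *good* if $a$ is even, $b$ is odd, and $|a-b|\le t\le a+b$. For a good pair, put $F(\theta)=|ae^{i\theta}-b|$, and fix a non-random angle $\theta_{ab}$ with $F(\theta_{ab})=t$. Let
$$U_{ab}=\text{the fractional part of }\ x_a-x_b-\theta_{ab}/\delta .$$
We claim that
$$G(t)\le\delta\sqrt{2Rh}\;U_{ab}. \tag{2}$$

The numbers $k(N+1)$ with $0\le k<N$ cover all residues modulo $N$. Hence the differences $k(N+1)-jN$ cover all residues modulo $4N^2$. It follows that $F(\delta(x_a-x_b+\ell))$ is a distance in $P$ for every integer $\ell$. In particular, $F(\theta_{ab}+\delta U_{ab})$ is a distance in $P$. So it suffices to show that $|F'|\le\sqrt{2Rh}$ on $[\theta_{ab},\theta_{ab}+\delta]$.

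Differentiating $F^2=a^2+b^2-2ab\cos\theta$ gives $|F'|=ab|\sin\theta|/F$. This is twice the area of the triangle $0,b,ae^{i\theta}$ divided by its base $F$. It is therefore the distance from the origin to the line through $b$ and $ae^{i\theta}$. That line meets the disc $|z|\le R$ in a chord of length at least $F$, so
$$|F'|\le\sqrt{R^2-F^2/4}\le\sqrt{R(2R-F)} .$$
The first bound gives $|F'|\le R$, so $F\ge t-\delta R\ge t-1$ on our interval. There the second bound gives $|F'|\le\sqrt{R(h+1)}\le\sqrt{2Rh}$. This proves (2).

### Step 3. The best pair of circles

Let $U$ be the minimum of $U_{ab}$ over all good pairs. The pair $(R,R-1)$ is always good, so $U$ is defined and $U\le1$. We claim that
$$\mathbb E\,U\ll\frac1{K^2}+\frac1{Kt}+\frac1{h^2}. \tag{3}$$

This is trivial if $h<8$. Otherwise let $L=\min(K,\lfloor h/4\rfloor)\ge2$, and consider the two blocks of $L$ consecutive radii
$$(R-2L,\,R-L]\qquad\text{and}\qquad(R-L,\,R].$$
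Any two of these radii have sum at least $2R-4L\ge t$. So, for each positive odd $d\le\min(t,L/2)$, each block contains $L-d\ge L/2$ good pairs with $|a-b|=d$. Summing over $d$, we obtain in each block a family of $q$ good pairs, where
$$q\gg L\min(t,L).$$

The variables $U_{ab}$ are uniform on $[0,1)$ and *pairwise independent*. Indeed, of two distinct good pairs, the first contains a radius $r$ that the second does not. Conditioning on all $x_s$ with $s\ne r$ fixes the second variable and leaves the first uniform.

Let $0<u<1$. In either family, the number of pairs with $U_{ab}\le u$ has mean $qu$ and variance $qu(1-u)$. By Chebyshev's inequality, this number is zero with probability at most $1/(qu)$. The two families use disjoint sets of circles, so they are independent. Hence $\Pr(U>u)\le(qu)^{-2}$, and
$$\mathbb E\,U\le\int_0^\infty\min\big(1,(qu)^{-2}\big)\,du=\frac2q\ll\frac1{L\min(t,L)} .$$
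If $t\ge L$, the right side is $L^{-2}\ll K^{-2}+h^{-2}$. If $t<L$, then $h\ge R\ge4K$, so $L=K$ and the right side is $1/(Kt)$. This proves (3).

### Step 4. Integration

By (2), $G(t)\ll R^{-3/2}h^{1/2}\,U$. Applying (3), and using $h\le2R$ in the first two terms, we get
$$\mathbb E\,G(t)\ll\frac1{RK^2}+\frac1{RKt}+\frac1{R^{3/2}(2R-t)^{3/2}}\qquad(1\le t\le 2R-1).$$
Now (1) and Fubini's theorem give
$$\mathbb E\,S(P)\ll\frac1{K^2}+\frac{\log R}{RK}+\frac1{R^{3/2}}\ll n^{-6/7}+\frac{\log n}{n}+n^{-6/7}\ll n^{-6/7}.$$
Every outcome $P$ is a separated set of exactly $n$ points, and some outcome has $S(P)\le\mathbb E\,S(P)$. This proves the theorem. $\blacksquare$

## Appendix. The matching lower bound

For completeness, we show that every separated $n$-point set $P$ has $S(P)\gg n^{-6/7}$ when $n$ is large. The deduction is that of [4, §1]. We include a proof of the count that is quoted there from [2].

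Shrinking $P$ does not increase $S(P)$, so assume $d_1=1$. The diameter $D=d_m$ satisfies $D\gg\sqrt n$ by comparing areas, so we may assume $D\ge4$.

*Only $O(D^{3/2})$ pairs of points are at distance at least $D-1$.* To see this, choose $O(\sqrt D)$ unit vectors so that every direction is within angle $D^{-1/2}$ of one of them. If $|p-q|\ge D-1$, then one of these vectors $v$ satisfies
$$\langle p-q,v\rangle\ge(D-1)\Big(1-\frac1{2D}\Big)\ge D-2.$$

Fix $v$, and fix one pair $(p_0,q_0)$ of points of $P$ with $\langle p_0-q_0,v\rangle\ge D-2$, if there is one. For any such pair $(p,q)$,
$$\langle p-q_0,v\rangle+\langle p_0-q,v\rangle\ge2D-4 .$$
Both $p-q_0$ and $p_0-q$ have length at most $D$. So each has its $v$-component in $[D-4,D]$, and its orthogonal component at most $\sqrt{8D}$ in absolute value. Thus each of $p$ and $q$ lies in a fixed $4\times2\sqrt{8D}$ rectangle, which contains $O(\sqrt D)$ points of $P$. This gives $O(D)$ pairs for each $v$, and $O(D^{3/2})$ in all.

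The distances therefore cut $[D-1,D]$ into $O(D^{3/2})$ pieces, and they cut $[1,D]$ into fewer than $n^2$ pieces. Applying the Cauchy–Schwarz inequality to each partition gives
$$S(P)\gg\max\big(D^{-3/2},\,D^2/n^2\big)\ge n^{-6/7}. \qquad\blacksquare$$
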